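\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\s}{{\mathcal S}}
\DeclareMathOperator{\E}{\mathrm E}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prb}{Problem}

\title{A short construction of large intersecting families\\ with large covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,k,t)$ be the maximum size of an intersecting family of $k$-subsets of an $n$-set whose smallest cover has $t$ elements. Frankl and Kupavskii discovered that, for $n$ well below $k^2$, one can have $M(n,k,t)=(1-o(1))\binom{n-1}{k-1}$ with $t$ close to $k$. We give a one-page probabilistic proof of their theorem. It works for all $n\ge 2k$ and $1\le t\le k-\frac{2n}{k}\log k$, which is a wider range than theirs. Together with their upper bound, it shows that for $n=\lfloor k^{3/2}\rfloor$ and $k\to\infty$
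$$M(n,k,t)\begin{cases}
=(1-o(1))\binom{n-1}{k-1}, & \text{if } t\le k-2k^{1/2}\log k,\\
<e^{-k^{1/2}/20}\binom nk, & \text{if } t>k-\frac12k^{1/2}.
\end{cases}$$
This answers their question about the exponent at which the transition occurs.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$ and denote by $\binom{[n]}k$ the set of its $k$-element subsets, which we call $k$-sets. Logarithms are natural, and $o(1)$ refers to $k\to\infty$. A family $\ff\subset\binom{[n]}k$ is {\it intersecting} if no two of its members are disjoint. The largest possible size of such a family has long been known.

\begin{thm}[Erd\H os--Ko--Rado \cite{EKR}]\label{thmekr}
If $n\ge 2k>0$, then an intersecting family in $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

Equality holds for the {\it full star}, which consists of all $k$-sets through a fixed point. One point meets all members of this family, and it is natural to ask how much smaller an intersecting family must be when many points are needed.

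\begin{defn}
A {\em cover} of $\ff$ is a set that meets every member of $\ff$. The least size of a cover is the {\em covering number} $\tau(\ff)$. We let $M(n,k,t)$ be the maximum of $|\ff|$ over intersecting families $\ff\subset\binom{[n]}k$ with $\tau(\ff)=t$.
\end{defn}

The members of an intersecting family are covers of it, so only $1\le t\le k$ is of interest. The case $t=2$ is the theorem of Hilton and Milner \cite{HM}; for $t=3$ see Kupavskii \cite{Kup} and Frankl and Wang \cite{FW1,FW2}. For $t=k$, Erd\H os and Lov\'asz \cite{EL} proved that $M(n,k,k)\le k^k$ for every $n$. By the work of Zakharov \cite{Z} and of Frankl, Wang, Yang and Zhang \cite{FWYZ}, the maximum over $n$ is $k^k\exp(-k^{1/2+o(1)})$.

Frankl and Kupavskii \cite{FK} studied the range $n<k^2$. They found that a covering number close to $k$ may cost almost nothing in size. Their construction, related to that of Frankl, Ota and Tokushige \cite{FOT}, places blocks of the ground set around a cycle and defines two families by their intersections with the blocks. They classify the minimum covers and estimate the size by a hypergeometric tail bound. A separate compression argument then produces the smaller covering numbers.

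The purpose of this note is to replace all of this by one random construction:
\begin{quote}
{\it Write down some random $k$-sets, followed by the members of a full star. Cross out every set that is disjoint from an earlier one.}
\end{quote}
What remains is automatically intersecting, and there are no covers to classify. The price is that the family is not explicit.

\subsection{Results}
We first recall the two bounds on which the main result of \cite{FK} rests. Here is the upper bound.

\begin{thm}[{\cite[Theorem 8]{FK}}]\label{thmub}
Let $\ff\subset\binom{[n]}k$ be intersecting, and let $b,t$ be integers with $0\le b<t\le\tau(\ff)$. Then
$$|\ff|\le\binom nk\prod_{i=b}^{t-1}\frac{k(k-i)}{n-i}.$$
\end{thm}

In \cite{FK} this is stated for the best choice $b=k+1-\lfloor\frac{n-1}{k-1}\rfloor$, which is nonnegative for $n\le k^2$. The proof there is already short, and we include a condensed form of it for completeness. The harder half, and our subject, is the lower bound.

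\begin{thm}[{\cite[Theorem 10]{FK}}]\label{thmlb}
Let $n,k,\ell,m$ be positive integers and let $f\ge\log k+\sqrt{\log^2k+2\ell\log k}$. Suppose that
$$k=1+(\ell+f+1)(2m+1)\qquad\text{and}\qquad n=1+(\ell+1)(m+2)(2m+1)\ge 2k.$$
Then some intersecting family $\ff\subset\binom{[n]}k$ satisfies $\tau(\ff)\ge\frac{\ell+1}{\ell+f+1}k$ and $|\ff|=(1-o(1))\binom{n-1}{k-1}$.
\end{thm}

We prove the following stronger statement, which has no auxiliary parameters and no divisibility conditions.

\begin{thm}\label{thmmain}
There is an absolute constant $k_0$ such that, for all integers $k\ge k_0$, $n\ge 2k$ and $1\le t\le k-\frac{2n}k\log k$,
$$M(n,k,t)\ge\Big(1-\frac4{\sqrt k}\Big)\binom{n-1}{k-1}.$$
\end{thm}

Theorem~\ref{thmlb} follows by substitution, and the deduction needs only $f\ge 2\log k$. For $n\sim k^{2-\epsilon}$ with fixed $0<\epsilon<1$, Theorem~\ref{thmmain} reaches covering number $k-k^{1-\epsilon+o(1)}$, compared with $k-k^{1-\epsilon/2+o(1)}$ in \cite{FK}. In the model case $n=\lfloor k^{3/2}\rfloor$ we obtain the dichotomy of \cite{FK} with $k^{3/4+o(1)}$ improved to $2k^{1/2}\log k$.

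\begin{cor}\label{cor}
Let $n=\lfloor k^{3/2}\rfloor$ and let $k$ be sufficiently large.
\begin{itemize}
\item[(i)] If $1\le t\le k-2k^{1/2}\log k$, then $M(n,k,t)=(1-o(1))\binom{n-1}{k-1}$.
\item[(ii)] If $k-\frac12k^{1/2}<t\le k$, then $M(n,k,t)<e^{-k^{1/2}/20}\binom nk$.
\end{itemize}
\end{cor}

Problem 1 of \cite{FK} asks for the critical exponent $\gamma$ at which $M(n,k,k-k^\gamma)$ becomes $o\big(\binom{n-1}{k-1}\big)$ for this $n$. The results there place it between $\frac12$ and $\frac34$. By Corollary~\ref{cor}, it equals $\frac12$. We do not know whether the logarithm is needed.

\begin{prb}
Is there a constant $C$ such that $M(n,k,\lfloor k-Ck^{1/2}\rfloor)=(1-o(1))\binom{n-1}{k-1}$ for $n=\lfloor k^{3/2}\rfloor$?
\end{prb}

The ingredients of our proof are familiar. Combining a small family with the compatible part of a star is the pattern of the examples in \cite{HM} and \cite{FK}. Scanning random objects in order, discarding those in conflict, and showing that every test set still contains a survivor goes back to Erd\H os's lower bound for the Ramsey numbers $R(3,k)$ \cite{E}. Erd\H os and Lov\'asz \cite{EL} forced a large covering number by choosing random lines of a projective plane. Our list of random sets is a variant of the initial phase of the intersecting family process of Bohman, Cooper, Frieze, Martin and Ruszink\'o \cite{BCFMR}, which Bennett, Frieze, Newman and Pegden \cite{BFNP} analysed for $k\gg\sqrt{n\log n}$. Small intersecting families on $[n]$ with covering number exactly $k$ were built, by a product construction, by Buci\'c, Jain and Sivashankar \cite{BJS}. Finally, the idea of reaching an exact covering number by unit steps is taken from \cite[Proposition 12]{FK}; here plain deletion replaces the compressions used there.

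\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thmub}]
This is the branching argument of \cite{EL}, as used in \cite{FK}. By averaging, there is a $b$-set $X$ contained in at least $|\ff|\binom{n-b}{k-b}/\binom nk$ members of $\ff$. If $|Y|<t$, then some $A\in\ff$ is disjoint from $Y$, so every member of $\ff$ containing $Y$ contains one of the $k$ sets $Y\cup\{a\}$, $a\in A$. Starting from $X$ and branching $t-b$ times, we see that $X$ lies in at most $k^{t-b}\binom{n-t}{k-t}$ members. It remains to note that $\binom{n-t}{k-t}/\binom{n-b}{k-b}=\prod_{i=b}^{t-1}\frac{k-i}{n-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $k$ be large. The condition on $t$ forces $n<k^2$. Let $p$ and $q$ be the probabilities that a uniformly random $k$-subset of $[n]$ is disjoint from a given $k$-set and from a given $t$-set, respectively. Since $n\ge 2k$, we have $p>0$.

Put $N=\lceil k^{-1/2}/p\rceil$ and choose $A_1,\ldots,A_N\in\binom{[n]}k$ uniformly and independently. Say that $A_i$ is {\it kept} if it meets each of $A_1,\ldots,A_{i-1}$. Let $\G$ be the family of kept sets, and let $\s$ be the family of $k$-sets that contain $1$ and meet each of $A_1,\ldots,A_N$. Clearly, $\G\cup\s$ is intersecting.

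We first show that a fixed $t$-set $T$ is very unlikely to cover $\G$. Put $\B=\binom{[n]\setminus T}k$. For a $k$-set $A$, let $w(A)$ be the proportion of members of $\B$ that are disjoint from $A$. The set $A$ has at least $k-t$ points outside $T$. A random member of $\B$ contains each of them with probability at least $k/n$, given that it avoids the preceding ones. Hence
\begin{equation}\label{eqw}
w(A)\le\Big(1-\frac kn\Big)^{k-t}\le e^{-k(k-t)/n}\le k^{-2}.
\end{equation}
Taking $A\supset T$ gives $p=q\,w(A)\le qk^{-2}$. By the choice of $N$, it follows that
\begin{equation}\label{eqN}
Np\le 2k^{-1/2}\qquad\text{and}\qquad Nq\ge k^{3/2}.
\end{equation}

Put $W_i=w(A_1)+\ldots+w(A_i)$. Each member of $\B$ is disjoint from $A_i$ with probability $p$, so $\E w(A_i)=p$. Since $2^x\le 1+x$ on $[0,1]$, \eqref{eqw} gives $\E 2^{k^2w(A_i)}\le 1+k^2p$. By Markov's inequality for $2^{k^2W_N}$, independence and \eqref{eqN},
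\begin{equation}\label{eq1}
\Pr\big[W_N>\tfrac12\big]\le 2^{-k^2/2}(1+k^2p)^N\le 2^{-k^2/2}e^{2k^{3/2}}\le e^{-k^{3/2}/2}.
\end{equation}

For $0\le i\le N$, let $E_i$ be the event that $W_i\le\frac12$ and no kept set among $A_1,\ldots,A_i$ belongs to $\B$. Then $E_i\subset E_{i-1}$. Fix any outcome of $A_1,\ldots,A_{i-1}$ for which $E_{i-1}$ holds. As $W_{i-1}\le\frac12$, at least half of the members of $\B$ meet all of $A_1,\ldots,A_{i-1}$. With probability at least $q/2$ the set $A_i$ is one of these members, and then $E_i$ fails. Therefore, by \eqref{eqN},
\begin{equation}\label{eq2}
\Pr[E_N]\le(1-q/2)^N\le e^{-k^{3/2}/2}.
\end{equation}

If $T$ covers $\G$, then $W_N>\frac12$ or $E_N$ holds. There are at most $n^t\le k^{2k}$ choices of $T$, so \eqref{eq1} and \eqref{eq2} give
$$\Pr[\tau(\G)\le t]\le 2k^{2k}e^{-k^{3/2}/2}<\tfrac12.$$

Next, a $k$-set containing $1$ fails to be in $\s$ with probability at most $Np\le 2k^{-1/2}$. By Markov's inequality, $|\s|\ge(1-4k^{-1/2})\binom{n-1}{k-1}$ with probability at least $\frac12$. Fix an outcome for which this holds and $\tau(\G)>t$.

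Finally, delete the members of $\G\setminus\s$ from $\G\cup\s$ one at a time. The covering number starts above $t$, drops by at most $1$ at each step, and ends at $\tau(\s)=1$. So at some moment we have an intersecting family that contains $\s$ and has covering number exactly $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlb}]
Put $r=2m+1$ and $t=1+(\ell+1)r=k-fr$. Since $m+2\le r$, we have $n\le 1+(\ell+1)r^2\le rt\le rk$. Since $f\ge 2\log k$, this gives $k-t=fr\ge\frac{2n}k\log k$. By Theorems~\ref{thmmain} and~\ref{thmekr}, there is an intersecting family of size $(1-o(1))\binom{n-1}{k-1}$ with covering number $t$, and
\[
\frac{\ell+1}{\ell+f+1}\,k=\frac{\ell+1}{\ell+f+1}+(\ell+1)r<t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorems~\ref{thmmain} and~\ref{thmekr}, because $n/k\le k^{1/2}$. For (ii), apply Theorem~\ref{thmub} with $b=t-\lceil k^{1/2}/4\rceil$. The product has at least $k^{1/2}/4$ factors, and each is at most $k(\frac34k^{1/2}+1)/(n-k)\le\frac45$. Since $\frac14\log\frac54>\frac1{20}$, the bound follows.
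\end{proof}

\end{document}
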